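# K-analytic Banach spaces are $K_{\sigma\delta}$, and weakly compactly generated spaces are absolutely $K_{\sigma\delta}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Banach space with its weak topology is a $K_{\sigma\delta}$ subset of some compact space if and only if it is K-analytic. The same holds for $C_p(K)$ with $K$ compact. Thus the topological form of Talagrand's $K_{\sigma\delta}$ problem has a positive answer, although its original form, concerning the bidual, has a negative one. We also prove that every subspace of a weakly compactly generated space is $K_{\sigma\delta}$ in every compactification of its weak topology, and that being $K_{\sigma\delta}$ in the bidual does not suffice for this. Finally, we disprove Kovařík's conjecture that the complexities of a space in its compactifications form a closed interval.

## 1. Introduction

Topological spaces are Tychonoff and Banach spaces are real. We write $\mathbb N=\{1,2,\dots\}$ and $\Sigma=\mathbb N^{\mathbb N}$.

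A space $X$ is *$K_{\sigma\delta}$* if it is a countable intersection of $\sigma$-compact subsets of some compactification, or equivalently of $\beta X$. It is *absolutely $K_{\sigma\delta}$* if this holds in every compactification. It is *K-analytic* if $X=\bigcup_{\sigma\in\Sigma}\varphi(\sigma)$ for an upper semicontinuous compact-valued map $\varphi$. We have

$$\text{absolutely }K_{\sigma\delta}\ \Longrightarrow\ K_{\sigma\delta}\ \Longrightarrow\ \text{K-analytic}.$$

Neither implication reverses for general spaces. For the first, this is a theorem of Talagrand [T2].

### Previous results

Talagrand proved that every weakly compactly generated (WCG) Banach space $X$ is $K_{\sigma\delta}$ in $(X^{**},w^*)$. He asked whether this holds for every weakly K-analytic space [T1, Theorem 3.2 and Problem 4.6(a)]. Argyros, Arvanitakis and Mercourakis [AAM1] gave a counterexample, together with positive results under additional hypotheses. Since the $K_{\sigma\delta}$ property depends on the ambient space, this left the following questions.

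1. Is every weakly K-analytic Banach space $K_{\sigma\delta}$ in *some* compactification of its weak topology? See [KK, §3.1] and [K2, Problem 1(i)].
2. Is every WCG space $K_{\sigma\delta}$ in *every* such compactification? See [K2, Introduction].
3. If $B_X$ is $K_{\sigma\delta}$ in $(B_{X^{**}},w^*)$, is $(B_X,w)$ absolutely $K_{\sigma\delta}$? See [K1, §2].

The best result I know on Questions 2 and 3 is due to Kalenda and Kovařík [KK]. Hereditarily Lindelöf $K_{\sigma\delta}$ spaces are absolutely $K_{\sigma\delta}$, and hence so are separable Banach spaces in the weak topology. The reflexive case is trivial.

### New results

We answer all three questions. Theorems A and B are the main results.

**Theorem A.** *For a Banach space $X$, the space $(X,w)$ is $K_{\sigma\delta}$ if and only if it is K-analytic. For a compact space $K$, the space $C_p(K)$ is $K_{\sigma\delta}$ if and only if it is K-analytic.*

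In particular, the Banach space of [AAM1] is $K_{\sigma\delta}$ in its weak topology, but not absolutely so.

**Theorem B.** *Let $X$ be a closed subspace of a WCG space. Then $(X,w)$ is absolutely $K_{\sigma\delta}$. More generally, so is $(X,\sigma(X,Y))$ for every $1$-norming linear subspace $Y\subset X^*$. In particular, $C_p(K)$ is absolutely $K_{\sigma\delta}$ for every Eberlein compact space $K$.*

The *$\mathcal F$-Borel* sets are those generated from closed sets by countable unions and intersections.

**Theorem C.** *There is a Banach space $X$ which is $K_{\sigma\delta}$ in $(X^{**},w^*)$, such that each of $(X,w)$ and $(B_X,w)$ has a compactification in which it is not even $\mathcal F$-Borel.*

Following [K1], let $\mathcal F_0$ be the class of closed sets. For $0<\xi<\omega_1$, let $\mathcal F_\xi$ consist of the countable unions ($\xi$ odd) or countable intersections ($\xi$ even) of sets from earlier classes. Let $\mathcal F_{\omega_1}$ be the class of Suslin-$\mathcal F$ sets. The *complexity* of $X$ in a compactification is the least $\xi$ for which $X$ is an $\mathcal F_\xi$ set there. The set of all these complexities is $\operatorname{Compl}(X)$.

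Kovařík realized every closed interval in $[2,\omega_1]$ as $\operatorname{Compl}(X)$. He conjectured that $\operatorname{Compl}(X)$ is always a closed interval [K1, Theorem 2.2 and Conjecture 2.3].

**Theorem D.** *If $2\le\alpha<\lambda\le\omega_1$ and $\lambda$ is a limit ordinal, there is a space $X$ with $\operatorname{Compl}(X)=[\alpha,\lambda)$. Hence $\operatorname{Compl}(X)$ need not be closed.*

We do not characterize the absolutely $K_{\sigma\delta}$ Banach spaces, and we do not decide whether $\operatorname{Compl}(X)$ is always an interval.

### Standard facts

In Sections 2 and 3, $X$ is a Banach space and $\tau=\sigma(X,Y)$, where $Y\subset X^*$ is a $1$-norming linear subspace. The norm is then $\tau$-lower semicontinuous. This setting includes the weak topology and the pointwise topology of $C(K)$.

Let $X$ have uncountable density $\mu$. After reindexing, a projectional resolution of the identity (PRI) gives bounded projections $(P_\alpha)_{0\le\alpha\le\mu}$ with increasing ranges such that:

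- $P_0=0$ and $P_\mu=I$;
- $P_\alpha X$ has density less than $\mu$ for $\alpha<\mu$;
- $\alpha\mapsto P_\alpha x$ is norm continuous for every $x$.

Put $Q_\alpha=P_{\alpha+1}-P_\alpha$. Continuity at the supremum of an increasing sequence of ordinals shows that

$$\{\alpha:\|Q_\alpha x\|>\delta\}\text{ is finite for all }x\in X,\ \delta>0.\tag{1}$$

We use the following classical results of Talagrand, Vašák, Gul'ko and others. See [T1], [F, Chapters 6–7], [HMVZ, Chapters 5–6] and [DGZ, Chapter VI].

**(F1)** Closed subspaces of WCG spaces are weakly K-analytic. K-analytic spaces are Lindelöf, hence normal.

**(F2)** A weakly K-analytic Banach space $X$ contains a linearly dense set $G$ such that each $f\in X^*$ is nonzero at only countably many points of $G$. If $X$ is nonseparable, it has a PRI.

**(F3)** If $K$ is compact and $C_p(K)$ is K-analytic, then $K$ is Corson compact. If $K$ is a nonmetrizable Corson compact space, then $C(K)$ has a PRI with $P_\alpha f=f\circ r_\alpha$ for $\alpha>0$, where the $r_\alpha$ are retractions of $K$.

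## 2. Proof of Theorem A

Say that a subset of $X$ has **property (P)** if, for every $\varepsilon>0$, it has a cover $(E_i)_{i\in I}$ by sets of norm diameter at most $\varepsilon$ and a point-finite family $(W_i)_{i\in I}$ of relatively $\tau$-open sets with $E_i\subset W_i$.

Point-finite expansions in weak topologies were studied by Dow, Junnila and Pelant [DJP], in the form of $\sigma$-point-finitely expandable networks. We need the expansion of the whole cover to be point-finite.

**Proposition 2.1.** *If $(X,\tau)$ is K-analytic and has (P), then it is $K_{\sigma\delta}$.*

*Proof.* Let $\varphi$ witness K-analyticity, and choose $\sigma_x\in\Sigma$ with $x\in\varphi(\sigma_x)$ for each $x$.

First, if $\sigma_x\to\sigma$ along an ultrafilter on $X$, then that ultrafilter converges in $X$. Otherwise, by compactness, $\varphi(\sigma)$ has an open neighbourhood which is not in the ultrafilter. This contradicts upper semicontinuity.

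For each $k$, take $(E_i^k,W_i^k)_i$ as in (P) with $\varepsilon=1/k$ and all $E_i^k$ nonempty. Choose $d_i^k\in E_i^k$. For $x\in X$, let $\pi_k(x)=d_i^k$ for some $i$ with $x\in E_i^k$. Define

$$v_{n,k}(x)=\max\{\sigma_{d_i^k}(n):x\in W_i^k\}.$$

This is finite by point-finiteness. The set $\{v_{n,k}>m\}$ is a union of sets $W_i^k$, so $\{v_{n,k}\le m\}$ is $\tau$-closed. Moreover,

$$\|x-\pi_k(x)\|\le 1/k,\qquad \sigma_{\pi_k(x)}(n)\le v_{n,k}(x).$$

With closures taken in $\beta(X,\tau)$, we claim that

$$X=\bigcap_{n,k}\bigcup_m\overline{\{v_{n,k}\le m\}}.$$

One inclusion is clear. For the other, suppose that $z\in\overline{C_{n,k}}$ for all $n,k$, where $C_{n,k}=\{v_{n,k}\le m_{n,k}\}$. Since $X$ is normal, closure in $\beta X$ commutes with finite intersections of closed sets. Hence some ultrafilter $\mathcal U$ on $X$ contains every $C_{n,k}$ and converges to $z$.

For fixed $k$, each coordinate of $\sigma_{\pi_k(x)}$ is bounded on a member of $\mathcal U$. Thus $\sigma_{\pi_k(x)}$ converges along $\mathcal U$, and so $\pi_k(x)$ converges in $\tau$ to some $a_k\in X$. Lower semicontinuity of the norm gives $\|a_k-a_l\|\le1/k+1/l$. Let $a$ be the norm limit of $(a_k)$. For $f\in Y$ with $\|f\|\le1$,

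$$\lim_{\mathcal U}|f(x)-f(a)|\le 1/k+\|a_k-a\|\qquad(k\in\mathbb N).$$

Therefore $\mathcal U$ converges to $a$, and $z=a\in X$. ∎

**Lemma 2.2.** *If $X$ is norm separable, it has (P).*

*Proof.* Cover $X$ by closed balls $D_1,D_2,\dots$ of radius $\varepsilon/2$. They are $\tau$-closed. Put $W_n=X\setminus\bigcup_{k<n}D_k$ and $E_n=D_n\cap W_n$. ∎

The next lemma is the main step. We approximate a vector by descending through the ordinals with summable errors. The number of steps required is then lower semicontinuous, while the total error does not depend on that number.

**Lemma 2.3.** *Let $(P_\alpha)_{\alpha\le\mu}$ be a PRI consisting of $\tau$-continuous projections, and let $\varepsilon>0$. There is an increasing cover $(F_m)_{m\ge1}$ of $X$ by $\tau$-closed sets such that, for every $x\in F_m$,*

$$\Big\|x-\sum_{\alpha\in S}Q_\alpha x\Big\|\le\varepsilon\quad\text{for some }S\subset[0,\mu)\text{ with }|S|\le m.$$

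*Proof.* Give $[0,\mu]$ its compact order topology. For $\eta>0$, let $R_\eta$ be the set of triples $(x,a,b)\in X\times[0,\mu]^2$ such that

$$\|P_\gamma x-P_\beta x\|\le\eta\quad\text{whenever }a<\beta<\gamma\le b.$$

This set is closed in $(X,\tau)\times[0,\mu]^2$. Indeed, suppose that $\beta,\gamma$ violate the condition for $(x,a,b)$. By norm continuity, we may decrease $\gamma$ if necessary and assume that it is a successor. Then

$$\{x':\|P_\gamma x'-P_\beta x'\|>\eta\}\times[0,\beta)\times[\gamma,\mu]$$

is an open neighbourhood of $(x,a,b)$ missing $R_\eta$.

Let $F_m$ consist of those $x$ for which there are ordinals $\mu=\alpha_0\ge\alpha_1\ge\dots\ge\alpha_m=0$ with

$$(x,\alpha_i,\alpha_{i-1})\in R_{2^{-i}\varepsilon}\qquad(1\le i\le m).$$

The set $F_m$ is the projection of a closed set along the compact factor $[0,\mu]^{m+1}$, so it is closed. Appending a zero shows that $F_m\subset F_{m+1}$.

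Given $x$ and $\alpha_{i-1}>0$, continuity at $\alpha_{i-1}$ provides $\alpha_i<\alpha_{i-1}$ with $(x,\alpha_i,\alpha_{i-1})\in R_{2^{-i}\varepsilon}$. Starting at $\mu$, this process reaches $0$ in finitely many steps. Thus the sets $F_m$ cover $X$.

Finally, let $(\alpha_i)$ witness $x\in F_m$, and put $S=\{\alpha_i:\alpha_i<\alpha_{i-1}\}$. Telescoping gives

$$x-\sum_{\alpha\in S}Q_\alpha x=\sum_{i:\ \alpha_i<\alpha_{i-1}}\big(P_{\alpha_{i-1}}x-P_{\alpha_i+1}x\big).$$

The $i$th term has norm at most $2^{-i}\varepsilon$. ∎

**Lemma 2.4.** *If $X$ has a PRI consisting of $\tau$-continuous projections and every $P_{\alpha+1}X$, $\alpha<\mu$, has (P), then $X$ has (P).*

*Proof.* Fix $\varepsilon>0$, take $(F_m)$ from Lemma 2.3, and put $F_0=\emptyset$. For each $\alpha$ and $m$, let $(E_i^{\alpha,m},W_i^{\alpha,m})_i$ witness (P) for $P_{\alpha+1}X$ and $\varepsilon/m$.

For $y\in X$, let $m$ be least with $y\in F_m$. From the approximating sum in Lemma 2.3, discard the terms of norm at most $\varepsilon/m$. We obtain a set $S$ with $|S|\le m$ such that

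$$\Big\|y-\sum_{\alpha\in S}Q_\alpha y\Big\|\le2\varepsilon,\qquad \|Q_\alpha y\|>\varepsilon/m\quad(\alpha\in S).$$

For $\alpha\in S$, choose $i_\alpha$ with $Q_\alpha y\in E_{i_\alpha}^{\alpha,m}$. Give $y$ the label $t=(m,S,(i_\alpha)_{\alpha\in S})$.

The set $E_t$ of vectors with label $t$ has diameter at most $4\varepsilon+m(\varepsilon/m)=5\varepsilon$. It is contained in the $\tau$-open set

$$W_t=\{x\notin F_{m-1}:\ \|Q_\alpha x\|>\varepsilon/m\text{ and }Q_\alpha x\in W_{i_\alpha}^{\alpha,m}\text{ for all }\alpha\in S\}.$$

Fix $x\in F_{m_0}$ and suppose that $x\in W_t$. Then $m\le m_0$. By (1), there are finitely many possibilities for $S$. Given $m$ and $S$, there are finitely many possibilities for each $i_\alpha$. Hence $(W_t)$ is point-finite. ∎

*Proof of Theorem A.* Closed subspaces of weakly K-analytic spaces are weakly K-analytic. By (F2), Lemmas 2.2 and 2.4, and induction on density, every weakly K-analytic space has (P) for its weak topology.

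The projections in (F3) are pointwise continuous. For $\alpha>0$, the space $P_\alpha C(K)$ is identified with $C(r_\alpha K)$ by an isometry which is also a pointwise homeomorphism, and $r_\alpha K$ is Corson compact. The same induction gives (P) for $C_p(K)$ whenever $K$ is Corson compact.

Proposition 2.1 now shows that K-analyticity implies the $K_{\sigma\delta}$ property in both cases. The converse holds for all spaces. ∎

## 3. Proof of Theorem B

Let $X$ be a closed subspace of a WCG space $E$, and let $Z$ be any compactification of $(X,\tau)$. In this section, bars denote closures in $Z$, and $x\to z$ means convergence in $Z$ with $x\in X$. Put $Y_1=Y\cap B_{X^*}$.

### 3.1. Negligible sets

A function $u:X\to\mathbb N$, with no continuity assumed, *blows up* at $z\in Z$ if $z\notin\overline{\{u\le m\}}$ for every $m$. If $u$ does not blow up at $z$, some ultrafilter on $X$ converges to $z$ and contains a set $\{u\le m\}$.

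Call $N\subset Z$ *negligible* if there are functions $u_1,u_2,\dots$ such that at each point of $N$ some $u_j$ blows up. Subsets and countable unions of negligible sets are negligible. If $(u_j)$ witnesses that $Z\setminus X$ is negligible, then

$$X=\bigcap_j\bigcup_m\overline{\{u_j\le m\}}.$$

So it suffices to prove that $Z\setminus X$ is negligible.

Every compact set $L\subset Z\setminus X$ is negligible. Indeed, $(X,\tau)$ is Lindelöf by (F1), so it is covered by open sets $U_1,U_2,\dots$ whose closures miss $L$. The function $u(x)=\min\{m:x\in U_m\}$ blows up on $L$.

The next lemma restates the easy half of the Fabian–Montesinos–Zizler characterization of subspaces of WCG spaces [FMZ].

**Lemma 3.1.** *There are functions $w_n:X\to\mathbb N$ with the following property. If an ultrafilter $\mathcal U$ on $X$ contains a set $\{w_n\le m\}$, then there is $k\in X$ with*

$$\lim_{\mathcal U}|f(x)-f(k)|\le1/n\qquad(f\in B_{X^*}).\tag{2}$$

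*Proof.* Let $K\subset E$ be weakly compact, absolutely convex and linearly dense. Let $w_n(x)$ be the least $m$ with $x\in mK+\frac1{3n}B_E$. If $\{w_n\le m\}\in\mathcal U$, weak compactness gives $k'\in mK$ such that

$$\lim_{\mathcal U}|f(x)-f(k')|\le\tfrac1{3n}\qquad(f\in B_{E^*}).$$

Applying this to functionals vanishing on $X$ gives $\operatorname{dist}(k',X)\le\frac1{3n}$. Choose $k\in X$ with $\|k-k'\|\le\frac2{3n}$. Then (2) follows from the Hahn–Banach theorem. ∎

Let $H$ be the set of points of $Z$ at which no $w_n$ blows up. Its complement is negligible.

### 3.2. Projections adapted to the compactification

We use the standard closing-off construction of projections (see [F, Chapter 6]), with one extra requirement that depends on $Z$.

A *basic set* is a finite intersection of sets $g^{-1}(J)$, where $g\in Y_1$ and $J$ is an open interval. For $f\in Y_1$ and an open interval $J$ with rational endpoints, put

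$$L(f,J)=\overline{X\setminus f^{-1}(J)}.$$

If $a\in X$ and $f(a)\in J$, then $a\notin L(f,J)$. So $a$ has a basic neighbourhood whose closure misses $L(f,J)$. Let $r(a,f,J)>0$ be the supremum of those $r\le1$ for which the open norm ball of radius $r$ about $a$ lies in such a basic set. Fix a basic set $V(a,f,J)$ whose closure misses $L(f,J)$ and which contains the open ball of radius $r(a,f,J)/2$ about $a$. Fix also finitely many functionals defining it.

A pair $M=(A,\Phi)$, with $A\subset X$ and $\Phi\subset Y_1$, is *admissible* if the following conditions hold. Here $G$ is the set from (F2).

1. $A$ is a $\mathbb Q$-linear subspace, and $\|a\|=\sup_{f\in\Phi}|f(a)|$ for all $a\in A$.
2. If $g\in G$ and $f(g)\ne0$ for some $f\in\Phi$, then $g\in A$.
3. If $a\in A$, $f\in\Phi$ and $J\ni f(a)$ is a rational open interval, the functionals defining $V(a,f,J)$ belong to $\Phi$.

The pair $(X,Y_1)$ is admissible. Put $|M|=|A|+|\Phi|$. Each condition requires only countably many elements for each finite set of given elements. Therefore an admissible pair $M$ of uncountable size $\kappa$ is the last term of an increasing chain $(M_\alpha)_{\alpha\le\kappa}$ of admissible pairs, with unions at limit ordinals and $|M_\alpha|<\kappa$ for $\alpha<\kappa$.

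Let $X_M$ be the norm closure of $A$, and let $\Phi_\perp=\bigcap_{f\in\Phi}\ker f$. By condition 1, $\|a\|\le\|a+y\|$ for $a\in X_M$ and $y\in\Phi_\perp$. Thus $X_M+\Phi_\perp$ is a closed direct sum. It contains $G$ by condition 2, so it equals $X$. The resulting projection $P_M$ onto $X_M$ satisfies

$$f\circ P_M=f\quad(f\in\Phi),\qquad \|P_Mx\|=\sup_{f\in\Phi}|f(x)|\le\|x\|.\tag{3}$$

For a chain as above, write $M_\alpha=(A_\alpha,\Phi_\alpha)$, $P_\alpha=P_{M_\alpha}$ and $Q_\alpha=P_{\alpha+1}-P_\alpha$. If $\beta\le\alpha\le\lambda$ and $a\in A_\beta$, then $P_\alpha P_\lambda=P_\alpha$ and $P_\alpha a=a$. Hence

$$\|P_\alpha x-P_\lambda x\|\le2\|P_\lambda x-a\|.$$

It follows that $\alpha\mapsto P_\alpha x$ is norm continuous. So (1) holds for this chain.

### 3.3. Shadows

Let $M=(A,\Phi)$ be admissible. A vector $a\in X_M$ is an *$M$-shadow* of $z\in Z$ if $f(x)\to f(a)$ as $x\to z$, for every $f\in\Phi$.

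**Lemma 3.2.**

(a) *If $z\in H$ and every $f\in\Phi$ has a limit in $[-\infty,\infty]$ as $x\to z$, then $z$ has an $M$-shadow.*

(b) *Let $a\in X_M$. If $z\in\overline V$ for every basic set $V\ni a$ defined by functionals from $\Phi$, then $a$ is an $M$-shadow of $z$.*

*Proof.* (a) Denote the limit of $f$ by $\ell(f)$. For each $n$, Lemma 3.1 gives $k_n\in X$ with $|\ell(f)-f(k_n)|\le1/n$ for all $f\in\Phi$. By (3), the sequence $(P_Mk_n)$ is norm Cauchy. Its limit $a\in X_M$ satisfies $f(a)=\ell(f)$ for all $f\in\Phi$.

(b) Fix $f\in\Phi$ and a rational open interval $J\ni f(a)$. Put $r=r(a,f,J)$ and choose $a'\in A$ with $\|a-a'\|<r/4$. Then $f(a')\in J$ and $r(a',f,J)\ge3r/4$. Consequently $a\in V(a',f,J)$. By condition 3 and the hypothesis, $z\in\overline{V(a',f,J)}$. Hence $z\notin L(f,J)$, which means that $f(x)\in J$ for all $x\in X$ near $z$. ∎

**Proposition 3.3.** *For every admissible $M$, the set $N_M$ of points of $Z$ without an $M$-shadow is negligible.*

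*Proof.* We use induction on $|M|$. By Lemma 3.2(a),

$$N_M\subset(Z\setminus H)\cup\bigcup_{f\in\Phi}\ \bigcup_{\substack{p,q\in\mathbb Q\\p<q}}\Big(\overline{\{f\le p\}}\cap\overline{\{f\ge q\}}\Big).$$

Each of the intersections is a compact subset of $Z\setminus X$. This settles the countable case.

Let $|M|=\kappa$ be uncountable, and take a chain $(M_\alpha)_{\alpha\le\kappa}$ as above. For each $\alpha<\kappa$, let $(u_j^\alpha)_j$ witness that $N_{M_{\alpha+1}}$ is negligible. Define

$$v_{n,j}(x)=\max\Big(\{w_n(x)\}\cup\{u_j^\alpha(x):\ \alpha<\kappa,\ \|Q_\alpha x\|>1/n\}\Big).$$

This is finite by (1).

Suppose that $z\in H\setminus N_{M_0}$ and that no $v_{n,j}$ blows up at $z$. These assumptions exclude only a negligible set. It suffices to show, by induction on $\alpha\le\kappa$, that $z$ has an $M_\alpha$-shadow.

The case $\alpha=0$ is assumed. At a limit ordinal, every functional in $\Phi_\alpha$ belongs to an earlier $\Phi_\beta$, so Lemma 3.2(a) applies.

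For the successor step, let $a$ be an $M_\alpha$-shadow of $z$, and suppose that $z$ has no $M_{\alpha+1}$-shadow. Then some $u_j^\alpha$ blows up at $z$. Fix this $j$.

For each $n$, choose an ultrafilter $\mathcal U_n$ on $X$ which converges to $z$ and contains a set $\{v_{n,j}\le m\}$. Since $u_j^\alpha\to\infty$ along $\mathcal U_n$, the definition of $v_{n,j}$ forces

$$\{x:\|Q_\alpha x\|\le1/n\}\in\mathcal U_n.\tag{4}$$

Since $w_n\le v_{n,j}$, there is $k_n\in X$ satisfying (2) for $\mathcal U_n$. For $f\in\Phi_\alpha$ we have $\lim_{\mathcal U_n}f(x)=f(a)$. Thus (2) and (3) give

$$\|P_\alpha k_n-a\|\le1/n.\tag{5}$$

For $f\in\Phi_{\alpha+1}$ we have $f=f\circ P_{\alpha+1}$, and hence

$$f(x)-f(a)=f(Q_\alpha x)+(f\circ P_\alpha)(x-k_n)+f(P_\alpha k_n-a).$$

Estimate the three terms by (4), (2) and (5), noting that $f\circ P_\alpha\in B_{X^*}$. We obtain

$$\lim_{\mathcal U_n}|f(x)-f(a)|\le3/n\qquad(f\in\Phi_{\alpha+1}).$$

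Every basic set $V\ni a$ defined by functionals from $\Phi_{\alpha+1}$ therefore belongs to $\mathcal U_n$ for large $n$. So $z\in\overline V$. By Lemma 3.2(b), $a$ is an $M_{\alpha+1}$-shadow of $z$, a contradiction. ∎

*Proof of Theorem B.* Take $M=(X,Y_1)$. If $a$ is an $M$-shadow of $z$, then $x\to a$ in $\tau$ as $x\to z$, so $z=a\in X$. Hence $Z\setminus X\subset N_M$ is negligible.

For the last assertion, recall that $C(K)$ is WCG when $K$ is Eberlein compact, and let $Y$ be the span of the point evaluations. ∎

## 4. Proof of Theorem C

This example combines known methods: a variant of Reznichenko's families of trees (see [AAM1, AAM2]) and Talagrand's category argument [T2], as presented in [K1]. The bidual computation is an instance of the positive results of [AAM1] on unconditional bases. We give all the proofs.

### 4.1. A family of countable sets

For a finite sequence $s$, let $[s]\subset\Sigma$ be its set of extensions. Let $\Gamma$ be the initial ordinal of cardinality $\mathfrak c$.

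- A *plan* is a sequence $p=(t_j)_{j\ge1}$ of finite sequences such that the indexed family $([t_j])_j$ is locally finite in $\Sigma$.
- A *request* is a tuple $(p;\gamma_0,\dots,\gamma_k)$, where $p$ is a plan, $k\ge0$, and $\gamma_0<\dots<\gamma_k$ lie in $\Gamma$. Its *support* is $\{\gamma_0,\dots,\gamma_k\}$.
- A *packet* is a countable, possibly empty, set of requests with pairwise disjoint supports.

There are $\mathfrak c$ pairs $(\sigma,\mathcal G)$ with $\sigma\in\Sigma$ and $\mathcal G$ a packet. Countable subsets of $\Gamma$ are bounded. We can therefore list all these pairs, with repetitions allowed, as $(\sigma_\gamma,\mathcal G_\gamma)_{\gamma\in\Gamma}$ so that all supports in $\mathcal G_\gamma$ lie below $\gamma$.

A *thread* is a set $\{\gamma_0<\gamma_1<\cdots\}$ for which there is a plan $p=(t_j)$ with

$$\sigma_{\gamma_j}\in[t_j],\qquad(p;\gamma_0,\dots,\gamma_{j-1})\in\mathcal G_{\gamma_j}\qquad(j\ge1).$$

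Two elements $\gamma<\delta$ of a thread determine its plan and its part below $\delta$. These are given by the unique request in $\mathcal G_\delta$ whose support contains $\gamma$. In particular, distinct threads have finite intersection.

Let $\mathcal K$ consist of the subsets of threads and the subsets of $\Gamma$ with at most one element. We check that $\mathcal K$ is closed in $\{0,1\}^\Gamma$, hence compact. It suffices to consider an infinite set $C$ all of whose finite subsets lie in threads. Let $\beta_0<\beta_1<\cdots$ be its first $\omega$ elements. The threads containing $\{\beta_0,\dots,\beta_k\}$, for $k\ge1$, have the same plan, and their initial parts up to $\beta_k$ extend one another. These parts form a thread containing every $\beta_k$. The set $C$ has no further element $\beta$, since the finite initial part determined by $\beta_0,\beta$ would contain every $\beta_k$. Thus $C\in\mathcal K$.

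Add to the discrete space $\Gamma$ a point $z_A$ for each thread $A$, making $A\cup\{z_A\}$ an open copy of the one-point compactification of $A$. The resulting space is locally compact Hausdorff. Let $Z$ be its one-point compactification, with added point $\infty$, and put $T=\Gamma\cup\{\infty\}$. Then $T$ is dense in $Z$. The neighbourhoods of $\infty$ in $T$ are the complements of the subsets of $\Gamma$ covered by finitely many threads and a finite set.

By local finiteness of plans, a free ultrafilter along which $\sigma_\gamma$ converges contains no thread. Hence

$$\text{if }\sigma_\gamma\text{ converges along an ultrafilter on }\Gamma,\text{ that ultrafilter converges in }T.\tag{6}$$

**Lemma 4.1.** *$T$ is not $\mathcal F$-Borel in $Z$.*

*Proof.* In this proof, category and density refer to the auxiliary topology on $\Gamma$ with base

$$[s,\mathcal G]=\{\gamma:\sigma_\gamma\in[s],\ \mathcal G\subset\mathcal G_\gamma\},$$

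where $\mathcal G$ is a packet. Every nonempty open subset of $[s,\mathcal G]$ contains some $[s',\mathcal G']$ with $s'\supset s$ and $\mathcal G'\supset\mathcal G$. An increasing union of a sequence of packets is a packet, and all pairs were listed. So this topology is Baire. Also, $\{\gamma:\sigma_\gamma\in\Lambda\}$ is nowhere dense for every compact $\Lambda\subset\Sigma$.

*Claim.* Suppose that $E\subset Z$ is $\mathcal F$-Borel and $E\cap[s,\emptyset]$ is nonmeagre. Then there is a nonempty countable family $(L_i,s_i,\mathcal H_i)_i$ such that:

- each $L_i$ is closed in $Z$, and $\bigcap_iL_i\subset E$;
- each $s_i$ extends $s$, and $([s_i])_i$ is locally finite;
- each $\mathcal H_i$ is a packet, and $L_i\cap[s_i,\mathcal H_i]$ is dense in $[s_i,\mathcal H_i]$.

We argue by induction on the construction of $E$, for all $s$ at once. If $E$ is closed, one triple suffices, because a nonmeagre set is somewhere dense. If $E$ is a countable union, pass to a term which is nonmeagre in $[s,\emptyset]$.

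Let $E=\bigcap_nE_n$. Consider the tree of those $t\supset s$ for which $E\cap[t,\emptyset]$ is nonmeagre. If it were finitely branching, its set $\Lambda$ of branches would be compact. Then $E\cap[s,\emptyset]$ would be covered by $\{\gamma:\sigma_\gamma\in\Lambda\}$ and countably many meagre sets, which is impossible. So there are $t\supset s$ and distinct integers $k_n$ with $E\cap[t^\frown k_n,\emptyset]$ nonmeagre. Apply the induction hypothesis to each pair $E_n,\ t^\frown k_n$, and combine the resulting families. Local finiteness is preserved because the sets $[t^\frown k_n]$ form a discrete family. This proves the claim.

Suppose now that $T$ is $\mathcal F$-Borel, and apply the claim with $E=T$ and $s=\emptyset$. Enumerate all pairs $(i,n)$, $n\in\mathbb N$, without repetition as $(i_j,n_j)_{j\ge1}$. The sequences $t_j=s_{i_j}{}^\frown n_j$ form a plan $p$. Choose $\gamma_0$ above all supports in all the packets $\mathcal H_i$. By density, we can recursively choose

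$$\gamma_j\in L_{i_j}\cap\big[t_j,\ \mathcal H_{i_j}\cup\{(p;\gamma_0,\dots,\gamma_{j-1})\}\big].$$

The displayed union is a packet by the choice of $\gamma_0$, and $\gamma_j>\gamma_{j-1}$ by the choice of our listing.

Thus $A=\{\gamma_0,\gamma_1,\dots\}$ is a thread meeting every $L_i$ in an infinite set. It follows that $z_A\in\bigcap_iL_i\subset T$, a contradiction. ∎

### 4.2. The Banach space

Let $X$ be the completion of $c_{00}(\Gamma)$ under the norm

$$\|x\|=\sup_{C\in\mathcal K}\sum_{\gamma\in C}|x(\gamma)|.$$

The unit vectors $(e_\gamma)$ form a normalized $1$-unconditional basis. Put $e_\infty=0$.

**Lemma 4.2.** *The map $t\mapsto e_t$ is a homeomorphism of $T$ onto a weakly closed subset of $B_X$.*

*Proof.* Sending $x$ to the function $C\mapsto\sum_{\gamma\in C}x(\gamma)$ embeds $X$ isomorphically in $C(\mathcal K)$. Indeed, as $\mathcal K$ is closed under subsets, the supremum norm of this function lies between $\|x\|/2$ and $\|x\|$. So for each $f\in X^*$ there is a finite positive measure $\nu$ on $\mathcal K$ with

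$$|f(e_\gamma)|\le\nu\{C:\gamma\in C\}\qquad(\gamma\in\Gamma).$$

Fix $\delta>0$ and let $S=\{\gamma:|f(e_\gamma)|\ge\delta\}$. For every countably infinite $S'\subset S$, Fatou's lemma gives

$$\nu\{C:C\cap S'\text{ is infinite}\}\ge\delta.\tag{7}$$

For distinct threads $A$, the sets $\{C\in\mathcal K:C\cap A\text{ is infinite}\}$ are disjoint. By (7), only finitely many threads meet $S$ in an infinite set. After these are removed, the rest of $S$ meets each member of $\mathcal K$ in a finite set, so it is finite by (7). Thus $T\setminus S$ is a neighbourhood of $\infty$, and the map is continuous.

The coordinate functionals and the functionals $x\mapsto\sum_{\gamma\in A}x(\gamma)$, for threads $A$, show that its inverse is continuous. Its range is closed even for coordinatewise convergence. ∎

**Lemma 4.3.** *$X$ is $K_{\sigma\delta}$ in $(X^{**},w^*)$.*

*Proof.* Here bars denote weak* closures. Put $\Gamma_{n,m}=\{\gamma:\sigma_\gamma(n)\le m\}$. For nonempty $S\subset\Gamma$, put

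$$D_m(S)=\Big\{\sum_{i=1}^mc_ie_{\gamma_i}:|c_i|\le m,\ \gamma_i\in S\Big\}.$$

We show that

$$X=\bigcap_{n,k}\bigcup_m\Big(\overline{D_m(\Gamma_{n,m})}+\tfrac1kB_{X^{**}}\Big).$$

The inclusion from left to right is clear. Let $y$ belong to the right side, and fix $\varepsilon>0$.

Let $R_S$ be the second adjoint of the coordinate projection onto $S$. Both $R_S$ and $I-R_S$ have norm at most one. For each $n$, we can therefore choose $m_n$ with $\|y-R_{\Gamma_{n,m_n}}y\|\le2^{-n}\varepsilon$. The nonempty sets $S_N=\bigcap_{n\le N}\Gamma_{n,m_n}$ then satisfy $\|y-R_{S_N}y\|\le\varepsilon$.

Choose also $m$ and $d\in\overline{D_m(\Gamma)}$ with $\|y-d\|\le\varepsilon$. A weak* cluster point $d'$ of $(R_{S_N}d)_N$ satisfies

$$\|y-d'\|\le2\varepsilon,\qquad d'\in\bigcap_N\overline{D_m(S_N)}.$$

Thus there is an ultrafilter on $[-m,m]^m\times\Gamma^m$, containing every $[-m,m]^m\times S_N^m$, along which $\sum_i c_ie_{\gamma_i}\to d'$. Along it, each $c_i$ and each $\sigma_{\gamma_i}$ converges. By (6) and Lemma 4.2, each $e_{\gamma_i}$ converges weakly in $X$. Hence $d'\in X$. Since $\varepsilon$ was arbitrary, $y\in X$. ∎

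*Proof of Theorem C.* Let $W$ be $(X,w)$ or $(B_X,w)$, and regard $T$ as a closed subspace of $W$. We extend the compactification $Z$ as in [K3, §3].

By Lemma 4.3, $W$ is Lindelöf and hence normal. So the closure of $T$ in $\beta W$ is $\beta T$. Attach $\beta W$ to $Z$ along the natural surjection $\beta T\to Z$. The adjunction space is compact Hausdorff, and the quotient map from $\beta W$ has one-point fibres over $W$. It is therefore a compactification of $W$.

This compactification contains $Z$ as a closed subset, and $Z\cap W=T$. By Lemma 4.1, $W$ is not $\mathcal F$-Borel in it. ∎

## 5. Proof of Theorem D

For each $\gamma\in[\alpha,\lambda)$, use [K1, Theorem 2.2] to choose a space $X_\gamma$ with $\operatorname{Compl}(X_\gamma)=[\alpha,\gamma]$. The least complexity is attained in the Stone–Čech compactification, so $X_\gamma\in\mathcal F_\alpha(\beta X_\gamma)$. Put

$$L=\bigoplus_\gamma\beta X_\gamma,\qquad R=\beta L\setminus L,\qquad X=R\cup\bigcup_\gamma X_\gamma\subset\beta L.$$

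The space $\bigoplus_\gamma X_\gamma$ is dense and $C^*$-embedded in $\beta L$. Hence $\beta X=\beta L$.

For sets $E_\gamma\subset\beta X_\gamma$, the operation $(E_\gamma)_\gamma\mapsto R\cup\bigcup_\gamma E_\gamma$ takes closed sets to closed sets. It also commutes with countable unions and intersections. By induction, it preserves each class $\mathcal F_\xi$, $\xi<\omega_1$. At a limit $\xi$, first pad the intersections with copies of $\beta X_\gamma$, so that their $n$th terms lie in a class below $\xi$ independent of $\gamma$. In particular, $X\in\mathcal F_\alpha(\beta L)$.

Let $cX$ be a compactification, with natural map $q:\beta L\to cX$. Its fibres over $X$ are singletons, so every nontrivial fibre lies in $L$. We claim that only finitely many summands meet nontrivial fibres.

Otherwise there are $a_n\ne b_n$ in $L$ with $q(a_n)=q(b_n)$ and the $a_n$ in distinct summands. After passing to a subsequence, either all $b_n$ lie in one summand containing no $a_n$, or different pairs $\{a_n,b_n\}$ meet no common summand. In either case, some continuous $g:L\to[0,1]$ satisfies $g(a_n)=0$ and $g(b_n)=1$ for all $n$. Let $a,b\in\beta L$ be the limits of the two sequences along the same free ultrafilter. Then $a\ne b$ and $q(a)=q(b)$, although $a\in R\subset X$. This contradiction proves the claim.

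So there is a finite set $F$ such that $q$ is injective on the compact set $C=\beta L\setminus\bigcup_{\gamma\in F}\beta X_\gamma$. Then $X\cap C\in\mathcal F_\alpha(cX)$, while $X_\gamma\in\mathcal F_\gamma(cX)$ for each $\gamma\in F$. The classes are closed under finite unions, so the complexity of $X$ in $cX$ is less than $\lambda$. It is at least $\alpha$, because $X_\alpha$ is closed in $X$.

Finally, fix $\gamma\in[\alpha,\lambda)$. In $\beta L$, replace the clopen set $\beta X_\gamma$ by a compactification in which $X_\gamma$ has complexity $\gamma$. The result is a compactification in which $X$ has complexity $\gamma$. Therefore $\operatorname{Compl}(X)=[\alpha,\lambda)$. ∎
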